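\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exemple}[theo]{Example}

\begin{document}

\title[Substitutions and self-similar domain exchanges]{Conjugacy of Primitive Substitution Subshifts to Self-Similar Domain Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an aperiodic primitive substitution subshift is measurably conjugate to a Euclidean domain exchange, by a map turning a power of the substitution into a linear map, if and only if its Perron number is an algebraic unit. No Pisot, irreducibility or coincidence hypothesis is made. If the linear map is not required, every aperiodic ergodic system of finite rank, and so every aperiodic linearly recurrent subshift, is conjugate to a domain exchange.
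\end{abstract}

\maketitle

\section{Introduction}

Substitution subshifts are defined by a combinatorial rule, and much work has gone into recognizing them as codings of geometric maps. The model is Rauzy's study \cite{Rauzy} of the substitution $\sigma\colon 1\mapsto 12,\ 2\mapsto 13,\ 3\mapsto 1$. It produces a compact subset $E$ of the plane cut into three pieces, a map $T$ translating each piece, a linear contraction $N$, and a measurable isomorphism $\Phi$ from the subshift to $E$ such that
\begin{equation}\label{eq:rauzy}
\Phi\circ S=T\circ\Phi \qquad\text{and}\qquad \Phi\circ\sigma=N\circ\Phi .
\end{equation}
The first relation identifies the shift $S$ with a domain exchange. The second says that $T$ induces an affine copy of itself on $NE$, and that this accounts for the substitution. We call such data, with $\sigma$ possibly replaced by a power, a \emph{self-affine representation} (Definition \ref{def:rep}). The basic question of the theory is the following.

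\medskip
\emph{Which substitutions have a self-affine representation?}
\medskip

Arnoux and Ito \cite{AI}, and Canterini and Siegel \cite{CS}, treated the unimodular irreducible Pisot substitutions satisfying the strong coincidence condition. Durand and Petite \cite{DP} removed this condition by passing to a conjugate proper substitution, and suggested extending the result to linearly recurrent and $S$-adic subshifts. Reducible Pisot substitutions are studied in \cite{EIR,LM}. For non-unimodular Pisot substitutions, Siegel \cite{Siegel} adds $p$-adic factors to the Euclidean space. We refer to \cite{ABBLS} for a survey.

Much less is known when the Perron number is not a Pisot number. The special substitutions that come from interval exchanges \cite{Veech} have one-dimensional representations, and self-similar planar tilings are attached to certain non-Pisot examples in \cite{AFHI}. For a general substitution, the models known to us exchange infinitely many intervals \cite{AOW,Frank}. The classical construction projects a broken line on the contracting eigenspaces of the incidence matrix. Outside the Pisot case, these spaces usually contract at the wrong rate for the projection to fill a domain.

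We answer the question for all aperiodic primitive substitutions. For an algebraic number $\beta>1$, set
$$
\delta(\beta)=\max\Big\{\frac{-\log|\beta'|}{\log\beta}\ ;\ \beta' \text{ a Galois conjugate of }\beta\Big\}.
$$

\begin{theo}\label{theo:main}
Let $\sigma$ be an aperiodic primitive substitution on an alphabet $A$, with Perron number $\beta$. Then $\sigma$ has a self-affine representation if and only if $\beta$ is an algebraic unit.

In that case it has one in $\RR^d$, with $N$ a homothety, as soon as $d\ge 30(\delta(\beta)+1)$ and $2^d\ge\#A$. It has none with $d<\delta(\beta)$.
\end{theo}

Thus neither the Pisot property nor the spectrum of the subshift plays any role. The theorem applies to Salem numbers, to units with several conjugates outside the unit circle, and to reducible matrices of any determinant. It applies for instance to Solomyak's weakly mixing substitution $0\mapsto 111120000$, $1\mapsto 11120$, $2\mapsto 0$, which is given in \cite{DP} as an example escaping the method of that paper. The domains are simple: $E$ is a finite union of boxes, and the boundaries of the pieces have dimension $d-1$.

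In the Pisot case, \cite{DP} gives more in other respects: the map is continuous, the dimension is $\#A-1$, and there is a toral factor. Continuity is impossible in general (Example \ref{ex:cont}). We do not claim that our pieces are the attractors of a finite graph-directed system, and we do not address the Pisot conjecture.

All the arithmetic in Theorem \ref{theo:main} comes from the second relation in \eqref{eq:rauzy}. The first one alone can be obtained in great generality.

\begin{theo}\label{theo:rank}
Every aperiodic ergodic system of finite rank is measurably conjugate to a domain exchange on the line. This holds in particular for aperiodic primitive substitution subshifts, for aperiodic linearly recurrent subshifts, and for minimal Cantor systems of finite topological rank with any ergodic measure.
\end{theo}

This gives the extension proposed in \cite{DP}, for measurable conjugacy and without continuity. It is a short consequence of the theory of Kakutani equivalence.

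\subsection{Comments on the proof of Theorem \ref{theo:main}}
The necessary conditions come from the action of $N$ on the group generated by the translations. This is the argument used for expansions of self-affine tilings (see \cite{KS}). For $d=1$ it gives Fried's lower bound on the conjugates of a stretch factor \cite{Fried}.

For the converse, we first realize the Kakutani-Rohlin towers of a large power $\tau$ of $\sigma$ by boxes. They fill a set $E$ and have base $sE$, with $s$ small. Given an exchange $T$ of $E$, we obtain a new exchange by climbing the towers and applying $y\mapsto sT(y/s)$ to return to the base. A fixed point of this operation is a model of the subshift. It has, however, infinitely many translation vectors, because a vector $t$ of $T$ creates a new vector involving $st$.

When $\beta$ is a unit, all these vectors lie in one finitely generated group $\Gamma$. The vector $st$ is short in $\RR^d$ and long in $\Gamma$. But its word length is bounded by a power of $1/s$ that does not depend on $d$, while the towers have height about $s^{-d}$. For large $d$ there is therefore time to perform the jump $st$ gradually, during the last floors of a tower. These floors must be moved for that purpose, and the points they displace are shifted one step back along a chain. The chains resemble the paths used in the equidecompositions of Laczkovich \cite{Lac} and of Marks and Unger \cite{MU}.

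The main point is to keep the chains disjoint for every $T$, with so few new vectors that a fixed finite set $F$ of translations is preserved. The modified operation is then a contraction. Its fixed point is the desired domain exchange.

\subsection{Organisation of the paper}
Section \ref{sec:def} contains the definitions. Section \ref{sec:nec} proves the necessary conditions. Section \ref{sec:suf} gives the construction and completes the proof of Theorem \ref{theo:main}. Theorem \ref{theo:rank} is proved in Section \ref{sec:rank}.

\section{Basic definitions}\label{sec:def}

\subsection{Substitutions and matrices}
A \emph{substitution} $\sigma$ on a finite alphabet $A$ sends each letter to a nonempty word. It acts by concatenation on words and on $A^\ZZ$, the word $\sigma(x_0)$ starting at position $0$ of $\sigma(x)$. Positions in a word are numbered from $0$. The entry $M_{ab}$ of the \emph{incidence matrix} $M$ is the number of occurrences of $a$ in $\sigma(b)$.

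The substitution is \emph{primitive} if a power of $M$ is positive. The spectral radius $\beta$ of $M$ is then its \emph{Perron number}, and there is $c_0>0$ such that
\begin{equation}\label{eq:growth}
c_0\beta^n\le|\sigma^n(a)|\le c_0^{-1}\beta^n\qquad(a\in A,\ n\ge0).
\end{equation}

\subsection{Substitution subshifts}
Let $\Omega\subset A^\ZZ$ be the set of sequences all of whose factors occur in some $\sigma^n(a)$, and let $S$ be the shift. For $\sigma$ primitive, $(\Omega,S)$ is minimal and has a unique invariant probability measure $\mu$ \cite{Queffelec}. We call $\sigma$ \emph{aperiodic} if $\Omega$ is infinite. In that case Moss\'e's recognizability theorem \cite{Mosse1,Mosse2} states that, for each $k\ge1$, every $z\in\Omega$ can be written in exactly one way as
\begin{equation}\label{eq:mosse}
z=S^j\sigma^k(z'),\qquad z'\in\Omega,\quad 0\le j<|\sigma^k(z'_0)|.
\end{equation}
By unique ergodicity and Kac's formula, $\mu(\sigma^kB)=\beta^{-k}\mu(B)$ for every Borel set $B\subset\Omega$.

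\subsection{Domain exchange}
We write $\lambda$ for Lebesgue measure and use the supremum norm on $\RR^d$. A compact set is \emph{regular} if it is the closure of its interior. The first definition is that of \cite{DP}.

\begin{defi}
A \emph{domain exchange} $(E,T)$ consists of a regular compact set $E\subset\RR^d$ and a bijection $T$ of $E$, modulo null sets, with the following property. The set $E$ is a finite union of regular compact \emph{pieces}, pairwise disjoint in measure, on each of which $T$ is almost everywhere a translation. We endow $E$ with normalized Lebesgue measure.
\end{defi}

\begin{defi}\label{def:rep}
A \emph{self-affine representation} of $\sigma$ in $\RR^d$ consists of a domain exchange $(E,T)$ in $\RR^d$, a measurable conjugacy $\Phi$ from $(\Omega,\mu,S)$ to $(E,T)$, a linear map $N$ and an integer $k\ge1$ such that $\Phi\circ\sigma^k=N\circ\Phi$ almost everywhere.
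\end{defi}

In this situation $NE\subset E$, and the first return map of $T$ to $NE$ is $NTN^{-1}$.

\section{Matrix eigenvalues and self-affine representations}\label{sec:nec}

\begin{prop}\label{prop:nec}
If an aperiodic primitive substitution has a self-affine representation in $\RR^d$, then its Perron number $\beta$ is a unit and $d\ge\delta(\beta)$.
\end{prop}

\begin{proof}
Up to null sets $NE=\Phi(\sigma^k\Omega)$, so $|\det N|=\beta^{-k}$. The function $t=\Phi\circ S-\Phi$ takes finitely many essential values. Let $\Gamma$ be the group they generate. A linear form vanishing on $\Gamma$ gives a $T$-invariant function on $E$, which is constant by ergodicity. Since $\lambda(E)>0$, the form is zero. Hence $\Gamma$ spans $\RR^d$.

For $n\ge1$ and almost every $x$,
\begin{equation}\label{eq:cocycle}
N^nt(x)=\sum_{0\le j<|\sigma^{kn}(x_0)|}t(S^j\sigma^{kn}x).
\end{equation}
So $N\Gamma\subset\Gamma$. Let $\chi\in\ZZ[X]$ be the characteristic polynomial of $N$ acting on the free abelian group $\Gamma$. As $\Gamma$ spans $\RR^d$, we have $\chi(N)=0$. Thus $\pm\beta^{-k}=\det N$ is a product of $d$ roots of $\chi$. It is an algebraic integer, and $\beta$ is a unit.

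By \eqref{eq:cocycle} and \eqref{eq:growth}, the image of each generator under $N^n$ has word length $O(\beta^{kn})$. So the roots of $\chi$ have modulus at most $\beta^k$. Every conjugate of $\det N$ is again a product of $d$ roots of $\chi$. Therefore $|\beta'|^{-k}\le\beta^{kd}$ for each conjugate $\beta'$ of $\beta$.
\end{proof}

No dimension works for all units. In a totally real field of degree $n$, Dirichlet's theorem gives Perron units having $n-1$ conjugates with almost equal positive logarithms, so that $\delta$ is close to $n-1$. Each of them is the spectral radius of a primitive integer matrix \cite{Lind}, hence the Perron number of an aperiodic primitive substitution.

\begin{exemple}\label{ex:cont}
Consider $1\mapsto 1^2\,3\,2^3$, $2\mapsto 1^3\,3^4\,2^6$, $3\mapsto 1\,3^5\,2^4$, where exponents denote repetitions. Its characteristic polynomial is $X^3-13X^2+26X-1$, with roots $\beta>\beta_2>1>\beta_3>0$. Theorem \ref{theo:main} gives a self-affine representation, but $\Phi$ cannot be continuous.

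Indeed, the function $t$ would then be locally constant. All the images of letters begin with $1$ and end with $2$, so for large $n$ the sum in \eqref{eq:cocycle} depends only on $x_0$. Hence so does $t(x)$. The $d\times3$ matrix $\mathbf t$ of its values has rank $d$ and satisfies $N\mathbf t=\mathbf tM^k$. The eigenvalues of $N$ are thus $d$ distinct eigenvalues of $M^k$. They have modulus at most $1$, because $NE\subset E$. So $d=1$ and $N=\beta_3^k=(\beta\beta_2)^{-k}$, which contradicts $|\det N|=\beta^{-k}$.
\end{exemple}

\section{Conjugacy with a self-similar domain exchange}\label{sec:suf}

Together with Proposition \ref{prop:nec}, the next statement gives Theorem \ref{theo:main}.

\begin{theo}\label{theo:main2}
Let $\sigma$ be an aperiodic primitive substitution on $A$ whose Perron number $\beta$ is a unit. Let $\delta=\delta(\beta)$, and let $d$ be an integer with $d\ge30(\delta+1)$ and $2^d\ge\#A$. Then $\sigma$ has a self-affine representation in $\RR^d$ in which $N$ is a homothety.

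Moreover, $E$ is a finite union of boxes, and so is the image of each cylinder $\{x_0=a\}$ up to a null set. The boundaries of the pieces have box dimension $d-1$.
\end{theo}

Replacing $\sigma$ by a power changes neither $\Omega$ nor $\delta$. So we assume that $M$ is positive, and that the map $f$ sending $a$ to the first letter of $\sigma(a)$ satisfies $f\circ f=f$. Note that $\delta>0$, since $\beta>1$ is a unit.

\subsection{Using Kakutani-Rohlin partitions made of boxes}
Fix a letter $a_*$. Let $\ell$ be the positive vector with $M\ell=\beta\ell$ and $\ell_{a_*}=1$. Set
$$
\Gamma=\Big(\sum_{a\in A}\ZZ\ell_a\Big)^d\subset\QQ(\beta)^d.
$$
This is a finitely generated group containing $\ZZ^d$ and stable under multiplication by $\beta$. Since $\beta$ is a unit, $\beta^{-1}\in\ZZ[\beta]$, so $\beta\Gamma=\Gamma$.

Fix a norm $\|\cdot\|$ on the abstract vector space $\Gamma\otimes\RR$. On $\Gamma$ it is comparable to word length, and it should not be confused with the norm $|\cdot|$ of $\RR^d$. Multiplication by $\beta$ is diagonalizable on $\Gamma\otimes\mathbb C$, with the conjugates of $\beta$ as eigenvalues. Hence
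\begin{equation}\label{eq:norm}
\|\beta^{-n}v\|\le C\beta^{\delta n}\|v\|\qquad(v\in\Gamma,\ n\ge0).
\end{equation}

For each $a$, choose a word beginning with $a_*$ and containing $M_{ab}$ copies of each letter $b$. The fixed point of this auxiliary substitution gives a tiling of $[0,\infty)$ by intervals of lengths $\ell_a$. Reflect it to tile $\RR$, and let $\cT$ be the product tiling of $\RR^d$. All boxes are taken half-open, as products of intervals $[x,x')$.

The tiles of $\cT$ have vertices in $\Gamma$ and are of \emph{shapes} $\omega\in A^d$. If $c$ is a tile of shape $\omega$, then $\beta c$ is a union of tiles, $P_{\omega\omega'}$ of which have shape $\omega'$, where $P=M^{\otimes d}$. Each orthant contains infinitely many tiles of each shape, and its corner tile is a unit cube.

The matrices $M^d$ and $P$ have the same Perron number. The equation
\begin{equation}\label{eq:furst}
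M^dW=WP
\end{equation}
is linear with rational coefficients. It has a positive real solution, the product of $\ell$ with a left Perron vector of $P$. So it has a solution $W$ with positive integer entries. This is Furstenberg's lemma, see \cite{Parry}.

Choose distinct orthants $O_b$ for the letters $b\in f(A)$. For each $a$ and $\omega$, choose $W_{a\omega}$ tiles of shape $\omega$ in $O_{f(a)}$ and give them the letter $a$. We take all these tiles distinct, and we require that the corner tile of $O_b$ be chosen and receive the letter $b$. The chosen tiles are called \emph{bricks}.

Let $\cB$ be the set of bricks, $a(c)$ the letter of $c\in\cB$, $E_a$ the union of the bricks with letter $a$, and $E=\bigcup_aE_a$. We also write $a(y)=a$ for $y\in E_a$. The domain in Theorem \ref{theo:main2} will be the closure of $E$.

Fix $D\ge1$ with $E\subset[-D,D]^d$. Fix $k_0$ such that $s_1=\beta^{-k_0}$ satisfies $s_1D<1/2$, and put $\sigma_1=\sigma^{dk_0}$. For $k\ge1$ put
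$$
s=s_1^k,\qquad\tau=\sigma_1^k,\qquad h(c)=|\tau(a(c))|.
$$
By \eqref{eq:growth}, $h(c)\ge c_0s^{-d}$. Until the end of Section \ref{sec:operator}, the letter $C$ denotes constants independent of $k$.

\begin{lemma}\label{lem:towers}
There are vectors $u(c,j)\in\Gamma$, for $c\in\cB$ and $0\le j<h(c)$, with the following properties.
\begin{enumerate}
\item The \emph{floors} $sc+u(c,j)$ form a partition of $E$. The floor $(c,j)$ lies in a single brick, whose letter is $\tau(a(c))_j$.
\item We have $u(c,0)=0$, and each set $sE_a$ lies in a single brick.
\item We have $\|u(c,j)\|\le Cs^{-\delta}$, and the differences $u(c,j+1)-u(c,j)$ take at most $Ck$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $sE_a$ lies in the corner tile of $O_{f(a)}$, which is a brick with letter $f(a)$.

Take first $k=1$. The set $E_b$ is the union of tiles of $s_1\cT$, and $(WP^{k_0})_{b\omega}$ of them have shape $\omega$. There are $(M^{dk_0}W)_{b\omega}$ pairs $(c,j)$ with $c$ of shape $\omega$ and $\sigma_1(a(c))_j=b$. The two numbers are equal by \eqref{eq:furst}. Match these pairs with these tiles, sending $(c,0)$ to $s_1c$. This is allowed because $\sigma_1(a)$ begins with $f(a)$. The matching defines vectors $u_1(c,j)\in\Gamma$.

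Suppose the vectors $u_k$ are defined. A position $j$ in $\sigma_1^{k+1}(a(c))$ corresponds to a position $j'$ in $\sigma_1(a(c))$ and a position $j''$ in $\sigma_1^k(a(c'))$, where $c'$ is the brick containing $s_1c+u_1(c,j')$. Set
$$
u_{k+1}(c,j)=s_1^ku_1(c,j')+u_k(c',j'').
$$
Properties (1) and (2) follow by induction, and the bound on the norms follows from \eqref{eq:norm}. If $j$ and $j+1$ have the same $j'$, the difference $u_{k+1}(c,j+1)-u_{k+1}(c,j)$ already occurs for $u_k$. Otherwise it is determined by $(c,j')$. So each step adds a bounded number of differences.
\end{proof}

\subsection{A finite set of translations}
From now on $k$ is large. Put $L=\lfloor s^{-2\delta-2}\rfloor$. The assumption on $d$ gives
\begin{equation}\label{eq:room}
L^{13}s^{d-2}\le s^2.
\end{equation}
In particular $L+1<h(c)$. We call the last $L+1$ floors over each brick the \emph{upper floors}. For $0\le r\le L$ we write
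$$
u_r(c)=u(c,h(c)-1-L+r),
$$
and we let $a_r(c)$ be the letter of the corresponding floor.

We now choose vectors $p_r$ and $q_i$, for $0\le r,i\le L$, and $e_{m,\iota}$, for $m\in\{1,2,3\}$ and $1\le\iota\le L$. All of them belong to the grid $s\ZZ^d\cap[0,1)^d$. This grid lies in $\Gamma$, and by \eqref{eq:norm} its elements have norm $\|\cdot\|$ at most $Cs^{-\delta-1}$.

Put $m(i)=\min(i,L-i,3)$. A \emph{label} is a tuple $(r,i,\iota_1,\dots,\iota_{m(i)})$, and its \emph{vector} is
$$
p_r+q_i+\sum_{m=1}^{m(i)}e_{m,\iota_m}.
$$
There are at most $CL^5$ labels. Call a real number \emph{far} if its distance to $\ZZ$ exceeds $2sD$.

\begin{lemma}\label{lem:generic}
For large $k$ the vectors can be chosen so that:
\begin{enumerate}
\item the difference of the vectors of two distinct labels has at least three far coordinates;
\item if $v$ is the vector of a label and $u$ is $0$ or one of the $u_r(c)$, then $v-u$ has at least two far coordinates.
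\end{enumerate}
\end{lemma}

\begin{proof}
Choose the vectors independently and uniformly in the grid. Each difference in (1) or (2) contains one of them with coefficient $\pm1$. Conditionally on the others, the coordinates of this difference are independent, and each fails to be far with probability at most $Cs$. So (1) fails with probability at most $CL^{10}s^{d-2}$, and (2) with probability at most $CL^6s^{d-1}$. Both tend to $0$ by \eqref{eq:room}.
\end{proof}

Let $\Sigma$ be a finite symmetric generating set of $\Gamma$, independent of $k$, containing $0$ and made of vectors parallel to the axes. Let $\Delta_0$ consist of $0$ and the differences in Lemma \ref{lem:towers}(3). Let $\Delta$ consist of $0$, the following vectors, and their opposites:
\begin{itemize}
\item $p_r+q_0-u_r(c)$, \ $p_r-p_{r-1}$, \ and $p_L+q_L$;
\item $q_i-q_{i-1}+v$, with $v\in\Sigma$;
\item $q_i-q_{i-1}\pm e_{m,\iota}$, with $i\in\{1,2,3,L-2,L-1,L\}$.
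\end{itemize}
Then $\#\Delta\le CL$. Define
$$
F=(\Delta_0+\Delta+\Delta+\ZZ^d)\cap[-2D,2D]^d.
$$
The elements of $\Delta_0$ and $\Delta$ are bounded in $\RR^d$ independently of $k$, so only boundedly many integer vectors contribute to $F$. Hence, for large $k$,
$$
\#F\le CkL^2\le L^3\qquad\text{and}\qquad\|st\|\le Cs^{-2\delta-1}=o(L)\quad(t\in F).
$$
These bounds allow two further choices.

First, we fix an injective \emph{code} $t\mapsto(\iota_1(t),\iota_2(t),\iota_3(t))$ from $F$ to $\{1,\dots,L\}^3$.

Second, for each $t\in F$ we fix a path $w_0(t),\dots,w_L(t)$ in $\Gamma$, with steps in $\Sigma$, such that
$$
w_i(t)=0\ \text{ for } i\le3,\qquad w_i(t)=st\ \text{ for } i\ge L-3.
$$
We let this path treat the $d$ coordinates one after the other. Thus every coordinate of $w_i(t)$, with at most one exception, is either $0$ or the corresponding coordinate of $st$.

For $0\le i\le r\le L$ and $t\in F$, set
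\begin{equation}\label{eq:offset}
v(r,i,t)=p_r+q_i+\sum_{m=1}^{m(i)}e_{m,\iota_m(t)}+w_i(t).
\end{equation}
When $m(i)\ne m(i-1)$ we have $w_i(t)=w_{i-1}(t)$. It follows that, for $1\le i\le r$,
\begin{equation}\label{eq:steps}
\begin{aligned}
v(r,i,t)-v(r,i-1,t)&\in\Delta,\\
v(r,r,t)-v(r-1,r-1,t)&\in\Delta+\Delta.
\end{aligned}
\end{equation}
Also $v(r,0,t)=p_r+q_0$ and $v(L,L,t)=p_L+q_L+st$.

\subsection{The renormalization operator}\label{sec:operator}
Let $\cX$ be the set of measurable bijections $T$ of $E$, modulo null sets, such that $t_T(y)=Ty-y$ belongs to $F$ almost everywhere. It contains the identity, and its elements preserve $\lambda$. It is complete for the distance $\lambda(\{T\ne T'\})$, because passing to inverses preserves this distance.

All the maps below are piecewise of the form $x\mapsto s^nx+v$ with $n\in\ZZ$ and $v\in\Gamma$. These affine maps form a countable group. We may therefore discard a null set invariant under this group and argue pointwise.

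For $T\in\cX$, let $T^\sharp$ be the bijection of $E$ given, for $y\in c$, by
$$
T^\sharp(sy+u(c,j))=
\begin{cases}
sy+u(c,j+1)&\text{if } j<h(c)-1,\\
sTy&\text{if } j=h(c)-1.
\end{cases}
$$
We shall conjugate $T^\sharp$ to an element of $\cX$.

Each $E_a$ contains a brick which is a unit cube. Fix one, and let $\pi_a(x)$ be its unique point congruent to $x$ modulo $\ZZ^d$. For $y\in c$ and $0\le r\le L$, define points of $E_{a_r(c)}$ by
\begin{align*}
x(y,r,-1)&=sy+u_r(c),\\
x(y,r,i)&=\pi_{a_r(c)}\big(sy+v(r,i,t_T(y))\big)\qquad(0\le i\le r).
\end{align*}
For fixed $(y,r)$, we call this sequence a \emph{chain} of $y$.

\begin{lemma}\label{lem:disjoint}
The points $x(y,r,i)$, for $y\in E$, $0\le r\le L$ and $-1\le i\le r$, are pairwise distinct and lie outside $sE$.
\end{lemma}

\begin{proof}
The points with $i=-1$ are the points of the upper floors. They are distinct and outside $sE$ by Lemma \ref{lem:towers}.

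Let $i\ge0$ and $t=t_T(y)$. Modulo $\ZZ^d$, the point $x(y,r,i)$ is the sum of the vector of a label and of $sy+w_i(t)$. With at most one exception, each coordinate of $sy+w_i(t)$ is a coordinate of $sy$ or of $sTy$, and so has modulus at most $sD$. By Lemma \ref{lem:generic}(2), $x(y,r,i)$ lies neither in $sE$ nor in an upper floor.

Suppose $x(y,r,i)=x(y',r',i')$ with $i,i'\ge0$, and put $t'=t_T(y')$. At most two coordinates are exceptional for one of the two points. So their labels are equal, by Lemma \ref{lem:generic}(1). Thus $r=r'$, $i=i'$, and
$$
sy+w_i(t)\equiv sy'+w_i(t')\pmod{\ZZ^d}.
$$
If $i\le3$, this reads $sy\equiv sy'$. If $3<i<L-3$, the label contains the whole code, so $t=t'$ and again $sy\equiv sy'$. If $i\ge L-3$, it reads $sTy\equiv sTy'$. The set $sE$ has diameter less than $1$ and $T$ is injective, so $y=y'$ in all cases.
\end{proof}

We can now define a bijection $g_T$ of $E$ by permuting each chain cyclically,
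$$
g_T(x(y,r,-1))=x(y,r,r),\qquad g_T(x(y,r,i))=x(y,r,i-1)\quad(0\le i\le r),
$$
and fixing all other points. It is a translation on each of finitely many measurable sets. It preserves each $E_a$ and fixes $sE$ pointwise. Set
$$
\cR T=g_T\circ T^\sharp\circ g_T^{-1}.
$$

\begin{prop}\label{prop:invariant}
The operator $\cR$ maps $\cX$ into $\cX$.
\end{prop}

\begin{proof}
Write $g=g_T$. We must show that $g(T^\sharp x)-g(x)\in F$ for $x\in E$. This vector lies in $[-2D,2D]^d$, so it is enough to compute modulo $\ZZ^d$. By \eqref{eq:steps} and the definition of $\Delta$, consecutive points of a chain differ by an element of $\Delta$. So $g$ moves a point outside the upper floors by an element of $\Delta$. The same holds for the points $x(y,0,-1)$, whose chains have two points. There are three cases.

If $x$ is not in an upper floor, these remarks apply to $x$ and to $T^\sharp x$. The difference then belongs to $\Delta_0+\Delta+\Delta$.

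If $x=x(y,r-1,-1)$ with $1\le r\le L$, the difference is $x(y,r,r)-x(y,r-1,r-1)$. It belongs to $\Delta+\Delta$ by \eqref{eq:steps}.

If $x=x(y,L,-1)$, then $g(T^\sharp x)=sTy$, while
$$
g(x)\equiv sy+p_L+q_L+st_T(y)=sTy+p_L+q_L.
$$
The difference is $-(p_L+q_L)\in\Delta$.
\end{proof}

Extend $t_T$ to $\RR^d$ by giving it a symbolic value $*$ outside $E$. Let $U_0$ be the set of vectors $v$ such that $sy+v$ is a point of a chain of $y$, for some $T\in\cX$ and $y\in E$. Such a vector lies in $[-2D,2D]^d$, and it is one of the $u_r(c)$ or is congruent to one of the $v(r,i,t)$. Hence $\#U_0\le CL^5$.

\begin{lemma}\label{lem:local}
There are a finite union $Z_0$ of hyperplanes and a set $U\subset\Gamma$ with $\#U\le CL^{13}$, both independent of $T$, with the following property. The values $g_T(x)-x$ and $t_{\cR T}(x)$ are determined by the component of $\RR^d\setminus Z_0$ containing $x$ and by the values
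$$
t_T\big((x-v)/s\big),\qquad v\in U.
$$
\end{lemma}

\begin{proof}
The point $x$ can belong to a chain of $y$ only if $y=(x-v)/s$ with $v\in U_0$. The vectors $x(y,r,i)-sy$ depend only on $t_T(y)$ and on the position of $y$ with respect to finitely many hyperplanes, which account for the bricks and for the maps $\pi_a$. So $g_T^{\pm1}(x)-x$ is determined by the values $t_T((x-v)/s)$, $v\in U_0$, and by the position of $x$ with respect to finitely many hyperplanes. The same is true of $T^\sharp x-x$, since the top floors are upper floors.

The vector $g_T^{-1}(x)-x$ lies in $[-2D,2D]^d$. If it is not zero, it is determined modulo $\ZZ^d$ by a quadruple $(c,r,i,t)$. So it belongs to a set $V_1\ni0$ with at most $CL^5$ elements. The vector $T^\sharp x-x$ belongs to $\Delta_0$ or equals some $st-u_L(c)$. So it belongs to a set $V_2\ni0$ with at most $CL^3$ elements.

To compute $\cR T(x)$, we apply the first paragraph at the points $x$, $g_T^{-1}x$ and $T^\sharp g_T^{-1}x$. They lie in $x+V_1+V_2$. We can therefore take $U=U_0-V_1-V_2$, and translate the hyperplanes accordingly. We include in $Z_0$ the faces of the bricks.
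\end{proof}

Call a position $j$ of $\tau(a)$ \emph{plain} for $a$ if none of the floors $(c,j)$ with $a(c)=a$ meets $sE+U_0$. On such floors every $g_T$ is the identity. The floors are disjoint boxes with sides comparable to $s$, so a translate of $sE$ meets at most $C$ of them. Hence at most $CL^5$ positions are not plain.

Put $\gamma=c_0/2$. Using \eqref{eq:room}, we now fix $k$ so large that all the above holds, that each letter has at least $\gamma s^{-d}$ plain positions, and that
\begin{equation}\label{eq:choice}
\#U\cdot s^{d-1}\le\tfrac12,\qquad s<\gamma.
\end{equation}
From here on, constants may depend on $k$.

\subsection{The domain exchange}
For $Y\subset\RR^d$, let $Y^\rho$ denote its open $\rho$-neighborhood.

\begin{prop}\label{prop:fixed}
The operator $\cR$ has a fixed point $T\in\cX$. There is a compact set $Z$ outside which $t_T$ is almost everywhere locally constant, and $\lambda(Z^\rho)\le C\rho$ for $0<\rho\le1$. The map $T$ is a domain exchange of $\overline E$, and the boundaries of its pieces lie in $Z$.
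\end{prop}

\begin{proof}
By Lemma \ref{lem:local}, the set $\{\cR T\ne\cR T'\}$ is contained in $s\{T\ne T'\}+U$. So $\cR$ contracts distances by the factor $\#U\cdot s^d<1$. Let $T$ be its fixed point.

Let $Z\subset\overline E$ be the closed set of points having no neighborhood on which $t_T$ is almost everywhere constant. As $T=\cR T$, Lemma \ref{lem:local} gives
$$
Z\subset(Z_0\cap\overline E)\cup(sZ+U).
$$
Put $\varphi(\rho)=\lambda(Z^\rho)/\rho$. For $\rho\le1$ we obtain, using \eqref{eq:choice},
$$
\varphi(\rho)\le C+\#U\cdot s^{d-1}\varphi(\rho/s)\le C+\tfrac12\varphi(\rho/s).
$$
Since $\varphi$ is bounded on $[1,1/s]$, it is bounded on $(0,1]$. In particular $\lambda(Z)=0$.

For $t\in F$, consider the open set of points near which $t_T=t$ almost everywhere. These open sets are disjoint, their union is $\overline E\setminus Z$, and their boundaries lie in $Z$. The closures of the nonempty ones are the required pieces.
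\end{proof}

\subsection{On the cardinality of the fibers}
Let $T$ be the fixed point. For $y\in c$ and $0\le j<h(c)$, set
$$
\psi_j(y)=g_T(sy+u(c,j)).
$$
Every $x\in E$ can be written in exactly one way as $\psi_j(y)$. We then put $j(x)=j$ and $H(x)=y$. The equation $T=\cR T$ and the properties of $g_T$ give
$$
\psi_j(y)=T^j(sy),\qquad a(\psi_j(y))=\tau(a(y))_j,\qquad T^{h(c)}(sy)=sTy.
$$
Therefore the coding map $\kappa(x)=(a(T^nx))_{n\in\ZZ}$ satisfies
\begin{equation}\label{eq:coding}
\kappa\circ T=S\circ\kappa,\qquad\kappa(sy)=\tau(\kappa(y)).
\end{equation}

A point $y$ has $|\tau^n(a(y))|$ preimages under $H^n$, and each inverse branch multiplies measure by $s^{dn}$. So by \eqref{eq:growth},
\begin{equation}\label{eq:density}
c_0\lambda(Y)\le\lambda(H^{-n}Y)\le c_0^{-1}\lambda(Y)\qquad(Y\subset E,\ n\ge0).
\end{equation}
For fixed $m$, the central word of length $2m+1$ of $\kappa(x)$ is a factor of $\tau^n(a(H^nx))$, except on a set of measure at most $2ms^{dn}\lambda(E)$. Letting $n\to\infty$, we see that $\kappa(x)\in\Omega$ almost everywhere. By unique ergodicity, $\kappa$ sends normalized Lebesgue measure to $\mu$.

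\begin{prop}\label{prop:inj}
The map $\kappa$ is one-to-one on a set of full measure.
\end{prop}

\begin{proof}
We discard an invariant null set, as before. If $\kappa(x)=\kappa(x')$, then \eqref{eq:mosse} and \eqref{eq:coding} give
\begin{equation}\label{eq:address}
j(H^nx)=j(H^nx')\quad\text{and}\quad\kappa(H^nx)=\kappa(H^nx')\qquad(n\ge0).
\end{equation}
We first find sets on which two points of a fiber must be close. We then show that, with positive probability, the inverse branches of $H$ never separate them.

Let $B_0=sE$, and let $B_{m+1}$ be the set of points $\psi_j(y)$ with $y\in B_m$ and $j$ plain for $a(y)$. Then $\lambda(B_m)\ge\gamma^m\lambda(sE)$. We claim that if $x\in B_m$ and $\kappa(x')=\kappa(x)$, then $x$ and $x'$ lie in the same brick and
\begin{equation}\label{eq:close}
|x-x'|\le2Ds^{m+1}.
\end{equation}
For $m=0$, both points lie in one set $sE_a$ by \eqref{eq:address}, and Lemma \ref{lem:towers}(2) applies. For the induction step, $Hx$ and $Hx'$ lie in the same brick $c$ and $j=j(x)=j(x')$ is plain. So $x$ and $x'$ are their images under the same map $y\mapsto sy+u(c,j)$. They lie in one floor, hence in one brick. This proves the claim.

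By Lemma \ref{lem:local}, $g_T(x)-x$ is locally constant on $E$ outside $Z_1=(Z_0\cap\overline E)\cup(sZ+U)$. Let $Z'$ be the union of the faces of the bricks and of the finitely many sets $(Z_1-u(c,j))/s$. Proposition \ref{prop:fixed} gives $\lambda(E\cap(Z')^\rho)\le C\rho$ for all $\rho>0$. On a ball centered in $E$ and disjoint from $Z'$, each $\psi_j$ has the form $y\mapsto sy+\text{constant}$.

For $m,n\ge0$, let $K_{m,n}$ be the set of $x\in E$ such that $H^nx\in B_m$ and
$$
\operatorname{dist}(H^{n-i}x,Z')>2Ds^{m+1+i}\qquad(0\le i<n).
$$
Let $x\in K_{m,n}$ and $\kappa(x')=\kappa(x)$. Starting from \eqref{eq:close} and using \eqref{eq:address}, induction on $i$ gives
$$
|H^{n-i}x-H^{n-i}x'|\le2Ds^{m+1+i}\qquad(0\le i\le n).
$$
In particular $|x-x'|\le2Ds^n$. On the other hand, by \eqref{eq:density},
$$
\lambda(K_{m,n})\ge c_0\gamma^m\lambda(sE)-Cs^m,
$$
with $C$ independent of $m$ and $n$. Since $s<\gamma$, we can fix $m$ for which the right-hand side is positive. The set $\limsup_nK_{m,n}$ then has positive measure, and each of its points is alone in its fiber.

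Disintegrate Lebesgue measure over $\kappa$. The set of $z\in\Omega$ whose conditional measure is a Dirac mass is $S$-invariant, and we have just seen that it has positive measure. It has full measure because $\mu$ is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main2}]
By Propositions \ref{prop:fixed} and \ref{prop:inj}, $\Phi=\kappa^{-1}$ is a measurable conjugacy from $(\Omega,\mu,S)$ to the domain exchange $(\overline E,T)$. It sends $\{x_0=a\}$ to $E_a$, and \eqref{eq:coding} gives $\Phi\circ\tau=s\Phi$. The estimate on $Z$ shows that the boundaries of the pieces have upper box dimension at most $d-1$. The opposite inequality holds for the boundary of any bounded set with nonempty interior.
\end{proof}

\section{Conjugacy with a domain exchange for systems of finite rank}\label{sec:rank}

A measure preserving system has \emph{finite rank} if, for some $r$, every finite partition can be approximated by unions of levels of $r$ disjoint Rohlin towers. This holds for the ergodic measures of a minimal subshift with linear complexity \cite{Ferenczi}, hence for linearly recurrent and primitive substitution subshifts \cite{DHS}. It also holds for systems of finite topological rank, which have generating Kakutani-Rohlin partitions with boundedly many towers.

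We use the following result of Ornstein, Rudolph and Weiss \cite{ORW}, which builds on \cite{Feldman,Katok}. \emph{An aperiodic ergodic system of finite rank is Kakutani equivalent to an irrational rotation $R$ of $\TT=\RR/\ZZ$: the two systems have isomorphic induced maps.}

Let $f\colon\TT\to\ZZ_{\ge0}$ be integrable and nonzero. The \emph{tower} $X_f$ is the set $\{(x,n);\ 0\le n<f(x)\}$ with normalized Lebesgue measure. Its transformation increases $n$ by one when possible. Otherwise it goes to $(R^mx,0)$, where $m\ge1$ is least with $f(R^mx)\ge1$. By the result above and Kac's formula, each system in Theorem \ref{theo:rank} is conjugate to some $X_f$.

The tower is the quotient of $\TT\times\ZZ$ by $(x,n)\mapsto(Rx,n-f(x))$, with the transformation $n\mapsto n+1$. So if $g=f+h-h\circ R$ is nonnegative and $h$ is measurable with integer values, then $(x,n)\mapsto(x,n+h(x))$ induces a conjugacy from $X_f$ to $X_g$. It remains to make $g$ regular. The idea of doing so within a cohomology class goes back to Kochergin \cite{Kochergin}. We use Loynes's construction of a stationary queue \cite{Loynes}.

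For an interval $J\subset\TT$, let $r(J)$ be such that any $r(J)$ consecutive points of an orbit of $R$ meet $J$.

\begin{lemma}\label{lem:queue}
Let $v\colon\TT\to\ZZ_{\ge0}$ be measurable with $\int v<\lambda(J)$. There are a measurable set $Y\subset J$ and a measurable function $Q\colon\TT\to\ZZ_{\ge0}$ such that
$$
v+Q-Q\circ R=1_Y\qquad\text{and}\qquad\lambda(\{Q>0\})\le r(J)\int v.
$$
\end{lemma}

\begin{proof}
Put $Q=\sup_{n\ge0}\sum_{i=1}^n(v-1_J)\circ R^{-i}$. It is finite almost everywhere by the ergodic theorem, and $Q\circ R=\max(0,Q+v-1_J)$. This gives the identity, with $Y=J\cap\{Q+v\ge1\}$. An integrable coboundary has integral zero, so $\lambda(Y)=\int v$. If $Q(x)>0$, then the first of the points $x,Rx,\dots$ to lie in $J$ belongs to $Y$. The bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:rank}]
Write the system as $X_f$. Choose an interval $I$ such that $f\ge1$ on more than nine tenths of $I$. Choose disjoint subintervals $J_0,J_1,J_2,\dots$ of $I$, converging to a point, with $\lambda(J_1)=\lambda(I)/3$. Put $\varepsilon_1=\lambda(J_1)$, and $\varepsilon_n=\min(\lambda(J_n),2^{-n}/r(J_n))$ for $n\ge2$.

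Approximating $\max(f,1_I)$, we find an integer-valued step function $g_0\ge1_I$ such that $v_1=f-g_0$ satisfies $\int|v_1|<\varepsilon_1$. Suppose that $v_n$ is integer-valued and $\int|v_n|<\varepsilon_n$. Applying Lemma \ref{lem:queue} to its positive and negative parts, we get
$$
v_n+h_n-h_n\circ R=1_{Y_n}-1_{Y'_n},
$$
with $Y_n,Y_n'\subset J_n$, $h_n$ integer-valued and $\lambda(\{h_n\ne0\})\le r(J_n)\varepsilon_n$. Write the right-hand side as $g_n+v_{n+1}$, where $g_n$ is a step function supported in $J_n$ with values in $\{-1,0,1\}$, and $\int|v_{n+1}|<\varepsilon_{n+1}$.

By the Borel-Cantelli lemma, the sum $h=\sum_{n\ge1}h_n$ has finitely many nonzero terms at almost every point. Since $v_n\to0$ in measure, we obtain
$$
f+h-h\circ R=g,\qquad\text{where } g=\sum_{n\ge0}g_n.
$$
The function $g$ is bounded, nonnegative, and at least $1$ on $J_0$. It is locally constant outside a countable compact set.

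Embed $X_g$ in $\RR$ by $(x,n)\mapsto x+2n$, with $x\in[0,1)$. The return times to $\{g\ge1\}$ are at most $r(J_0)$. So the transformation of $X_g$ uses finitely many translations, and its displacement is locally constant outside a countable compact set. The closures of the interiors of the level sets of this displacement are the pieces of a domain exchange, which is conjugate to $X_f$.
\end{proof}

\end{document}
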